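# Supersymmetric S-matrices for the Perturbed Grassmannian Coset Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact S-matrices for the integrable perturbations of the Grassmannian $\mathcal N=2$ coset models. The kinks run between the Landau-Ginzburg vacua, and the supercharges act on them in the ordinary way. The BPS kinks are the edges of the soliton polytope. The bootstrap also produces long multiplets, degenerate with the BPS kinks, and we find all of them. We prove factorization, unitarity and crossing, and give the exact relation to the restricted affine Toda S-matrix.

## 1. Introduction

When a massive $\mathcal N=2$ theory has a Landau-Ginzburg description, its superpotential fixes the vacua and the masses of the BPS solitons. If the theory is integrable, one would like to complete these data to an exact S-matrix. The hermitian symmetric coset models of Kazama and Suzuki [1] have an integrable perturbation [2]. At level one, their vacua and BPS solitons are the vertices and edges of a polytope [3]. For the $\mathbb{CP}^N$ models the S-matrix was found by Fendley and Intriligator [4]. Gómez and Sierra [5] later treated theories whose BPS solitons form circular or daisy graphs.

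Beyond $\mathbb{CP}^N$ there is an obstruction. Fendley, Mathur, Vafa and Warner [6] noticed that the BPS solitons need not close under scattering, and this happens already for the Grassmannian $Gr(2,4)$. LeClair, Nemeschansky and Warner [7] derived S-matrices for all these cosets by a quantum group restriction of affine Toda theory. Their kinks have the right masses, but they run between infinitely many Toda vacua, and for $Gr(2,4)$ they appear to form a supermultiplet with three states. The authors of [7] could not match them with Landau-Ginzburg solitons. They suspected that the supercharges braid non-abelianly with the kinks in the Landau-Ginzburg formulation as well. We know of no later resolution of this problem.

In this paper we resolve it for every Grassmannian $Gr(M,n)$. At level one the vacua are the $M$-element subsets of $n$ sites on a circle, and our results are as follows.

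1. Two vacua $\lambda\ne\mu$ are joined by a kink exactly when the sites of $\lambda\setminus\mu$ and $\mu\setminus\lambda$ alternate around the circle. Suppose there are $r$ sites of each kind, bounding $r$ forward arcs of total length $a$. Then the kink has $2^r$ states and mass proportional to $\sin(\pi a/n)$. It is one BPS doublet if $r=1$, and $2^{r-2}$ long multiplets if $r\ge2$.
2. These kinks have an explicit S-matrix that obeys the Yang-Baxter equation, unitarity with a positive norm, crossing and the bootstrap equations. It commutes with four supercharges, whose braiding with the kinks is the usual abelian fermion number phase.
3. With the asymptotic vacua fixed, this S-matrix is unitarily equivalent to an explicit direct sum of sectors of the S-matrix of [7].

These statements about the S-matrix are proved below. Its identification with the perturbed conformal field theory rests on the usual assumptions of integrability and minimality, as in [4,7].

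We use several known tools: Wenzl's representations of the Hecke algebra [8], the fusion procedure [9], and the description of an antiparticle as a bound state [10]. Our two-kink Hecke generator is a face version of the one that defines differential forms on a quantum plane [11].

In section 2 we review the models and fix notation. Section 3 gives the scattering of the lightest kinks and its relation to Toda theory. In section 4 we find the bound states, prove crossing, and pass to higher level. Section 5 contains examples.

## 2. The Grassmannian models

Let $n=M+N$. The conformal theories are

$$\frac{SU(n)_k\times SO(2MN)_1}{SU(M)_{k+N}\times SU(N)_{k+M}\times U(1)} .\tag{2.1}$$

We set $k=1$ until the end of section 4. We assume $M,N\ge2$, since the remaining cases are the $\mathbb{CP}$ models. Throughout,

$$\epsilon=\frac1n,\qquad q=e^{i\pi\epsilon},\qquad \delta=q-q^{-1},\qquad [p]=\frac{\sin\pi p\epsilon}{\sin\pi\epsilon}.$$

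The perturbed superpotential [2,3,12] is

$$W=\sum_{l=1}^M\Big(\frac{y_l^{\,n+1}}{n+1}-y_l\Big),\tag{2.2}$$

regarded as a function of the elementary symmetric polynomials in the $y_l$. At a critical point the $y_l$ are distinct $n$-th roots of unity $q^{2j}$. A vacuum is thus an $M$-element subset $\lambda\subset\mathbb Z_n$, which we picture as $M$ particles and $N$ holes on a circle. The change of variables divides the Hessian by the square of the Vandermonde determinant, so

$$W(\lambda)\propto\sum_{j\in\lambda}q^{2j},\qquad \det W''(\lambda)\propto g_\lambda^{-2}\prod_{j\in\lambda}q^{-2Mj},\qquad g_\lambda=\prod_{j<j'\in\lambda}|\sin\pi(j-j')\epsilon| .\tag{2.3}$$

We say that the *bond* $j$ is used when a particle moves from site $j$ to an empty site $j+1$. This changes $W$ by a fixed multiple of $q^{2j}$. The fermion number of a kink is $-\frac1{2\pi}\Delta\,\mathrm{Im}\log\det W''$ modulo one [4]. If $a$ bonds are used, (2.3) gives

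$$F\equiv aM/n \pmod 1.\tag{2.4}$$

Two distinct vacua *interlace* if the sites of $\lambda\setminus\mu$ and $\mu\setminus\lambda$ alternate. Equivalently, $\mu$ is reached from $\lambda$ by using each bond of a proper subset $J\subset\mathbb Z_n$ once. The set $J$ consists of $r$ separated arcs, each running forward from a site of $\lambda\setminus\mu$ to a site of $\mu\setminus\lambda$. The reversed pair $(\mu,\lambda)$ has the complementary set of bonds and the same $r$. The edges of the soliton polytope [3] are the pairs with $r=1$.

Let $P_L(\lambda,\mu)$ be the Hilbert space whose orthonormal basis is the set of paths $|j_1,\dots,j_L\rangle$ of $L$ moves from $\lambda$ to $\mu$. On two consecutive moves define

$$U|j,j'\rangle=\frac{[p-1]}{[p]}\,|j,j'\rangle+\frac{\sqrt{[p-1][p+1]}}{[p]}\,|j',j\rangle ,\tag{2.5}$$

where $p\equiv j'-j$ and $1\le p\le n-1$. The gaps between the particles define a weight of $SU(M)_N$, and (2.5) is the corresponding RSOS operator. Let $U_l$ act on moves $l$ and $l+1$. By [8], the operators $\sigma_l=q-U_l$ are unitary and represent the Hecke algebra: they obey the braid relations, and $\sigma_l-\sigma_l^{-1}=\delta$. The same holds for $\tilde\sigma_l=-\sigma_l^{-1}$. With $Z_l=q^{2j_l}$, one checks from (2.5) that

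$$\sigma_lZ_l\sigma_l=Z_{l+1}.\tag{2.6}$$

Call a vector *antisymmetric* if every Hecke generator acts on it as $-q^{-1}$. We will need the following fact.

*The $\sigma$-antisymmetric subspace of a non-zero $P_L(\lambda,\mu)$ is one-dimensional if no particle moves twice, and zero otherwise. The same holds for $\tilde\sigma$, with holes in place of particles.*

To prove it, suppose that bond $j$ is available at the start of a path and occurs in it. Its first occurrence cannot be preceded by $j\pm1$, so it can be brought to the front by exchanging non-adjacent bonds. By induction, such exchanges connect all paths in $P_L(\lambda,\mu)$. Antisymmetry fixes a non-zero ratio between the coefficients of two exchanged paths, so the dimension is at most one. It also forces the coefficient of any path containing $|j,j+1\rangle$ to vanish.

Now suppose that some particle moves twice, and that the first to do so starts at $j$. Then $j+1$ is initially empty, and the block of particles beginning at $j+2$ must have advanced. Since $N\ge2$, this block does not contain $j$. We may therefore move the block first and then use $j$ and $j+1$ consecutively, so the vector vanishes.

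If no particle moves twice, the coefficients $\prod_{l<l'}\big([j_{l'}-j_l-1]/[j_{l'}-j_l]\big)^{1/2}$ are positive and give an antisymmetric vector. The argument for holes is the same, except that each exchange reverses the sign of the coefficient.

We also need two sums. For $j\in\lambda$ put $\rho_j=\prod_{j'\in\lambda\setminus j}[j-j'+1]/[j-j']$. This equals $g_{\lambda'}/g_\lambda$ if bond $j$ takes $\lambda$ to $\lambda'$, and it vanishes if the move is blocked. Partial fractions give

$$\prod_{j\in\lambda}\frac{[z-j+1]}{[z-j]}=\cos\pi M\epsilon+\sin\pi\epsilon\sum_{j\in\lambda}\rho_j\cot\pi(z-j)\epsilon .$$

Let $j_0$ be a bond by which $\lambda$ can be entered, so that the left side vanishes at $z=j_0$. Taking $z\to i\infty$ and $z=j_0$ yields

$$\sum_j\rho_j=[M],\qquad \sum_j\rho_j\,\langle j_0,j|U|j_0,j\rangle=[M-1].\tag{2.7}$$

## 3. The S-matrix of the lightest kinks

To each allowed move we assign a doublet $(u,d)$ of mass $m$, with fermion numbers $M/n$ and $-N/n$. The space of $L$ such kinks is $\mathcal K_L=P_L\otimes(\mathbb C^2)^{\otimes L}$. A basis vector is a path together with a word in $u$ and $d$. Put $\tau=q^{-M}\sigma$, and define $T$ on two neighbouring kinks by

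$$T\,dd=\sigma\,dd,\qquad T\,uu=\tilde\sigma\,uu,\qquad T\,du=-\tau^{-1}\,ud,\qquad T\,ud=-\tau\,du+\delta\,ud .\tag{3.1}$$

Here $\sigma$, $\tilde\sigma$ and $\tau$ act on the path.

The $T_l$ represent the Hecke algebra $H_L$. To see this, fix the numbers $n_d,n_u$ of the two letters, and call $d^{n_d}u^{n_u}$ the *sorted* word. Let $H_{n_d}\times H_{n_u}$ act on $P_L$ by $\sigma$ on the first $n_d$ moves and by $\tilde\sigma$ on the rest. The induced $H_L$-module is $\bigoplus_wT_w\otimes P_L$, where $w$ runs over the minimal coset representatives. These correspond to the words. Identify

$$T_w\otimes f\ \longleftrightarrow\ (-\tau^{-1})_w\,f\otimes\mathrm{word}(w),\tag{3.2}$$

where $(-\tau^{-1})_w$ is the product of the $-\tau_l^{-1}$ along a reduced expression for $w$.

There are three cases for the letters at positions $l,l+1$. If they are $du$, then $T_l$ lengthens $w$, which gives the third rule in (3.1). If they are $ud$, the relation $T_l^2=1+\delta T_l$ gives the fourth. If they are equal, then $T_lT_w=T_wT_{l'}$ for a generator $T_{l'}$ of the subalgebra. The same identity holds in the braid group, and it gives the first two rules. Thus (3.1) is the induced action.

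For a rapidity difference $\theta=\theta_1-\theta_2$ set $t=\theta/2\pi i$ and $x=e^{\theta/2}$. In any Hecke representation

$$\hat R(t)=\frac{x^{-1}T-xT^{-1}}{2i}=\sin\pi(\epsilon-t)+(q-T)\sin\pi t\tag{3.3}$$

solves the Yang-Baxter equation [9], and $\hat R(t)\hat R(-t)=\sin\pi(\epsilon-t)\sin\pi(\epsilon+t)$. We change gradation with $G=\exp(\frac12\sum_l\theta_lF_l)$, and define $R=G(\theta_2,\theta_1)^{-1}\hat R\,G(\theta_1,\theta_2)$. Its entries are

$$\begin{aligned}
dd\to dd:&\quad \sin\pi(\epsilon-t)+U\sin\pi t, & du\to ud:&\quad \tau^{-1}\sin\pi t,\\
uu\to uu:&\quad \sin\pi(\epsilon+t)-U\sin\pi t, & ud\to du:&\quad \tau\sin\pi t,\\
du\to du:&\quad \sin\pi\epsilon, & ud\to ud:&\quad\sin\pi\epsilon .
\end{aligned}\tag{3.4}$$

Since $U$ is hermitian and $\tau$ is unitary, $R(t)^\dagger=R(\bar t)$. The S-matrix is

$$S_{11}(\theta)=X(t)\,v(t)\,R(t),\qquad X(t)=\frac{\sin\pi(t+\epsilon)}{\sin\pi(t-\epsilon)},\tag{3.5}$$

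$$v(t)=\frac1{\sin\pi(\epsilon-t)}\prod_{j\ge1}\frac{f_j(t)}{f_j(-t)},\qquad f_j(t)=\frac{\Gamma(j+t-1+\epsilon)\,\Gamma(j+t+1-\epsilon)}{\Gamma(j+t)^2}.$$

The scalar factor is that of the $\mathbb{CP}^{n-1}$ model [4,7]. It follows at once that $S_{11}(\theta)S_{11}(-\theta)=1$ and $S_{11}(\theta)^\dagger=S_{11}(-\bar\theta)$.

In the strip $-1+\epsilon<\mathrm{Re}\,t<1$, the function $v$ has no zeros, and its only pole is a simple one at $t=-\epsilon$. It is therefore positive for $-\epsilon<t<1$. We also have

$$\prod_{l=0}^{n-1}X(t+l\epsilon)=1,\qquad \prod_{l=0}^{n-1}v(t+l\epsilon)^{-1}=\sin\pi(\epsilon-t)\prod_{l=1}^{n-1}\sin\pi(t+l\epsilon).\tag{3.6}$$

The first product telescopes. For the second, use

$$\prod_{l=0}^{n-1}f_j(t+l\epsilon)=\frac{j+t}{j+t-\epsilon}\prod_{l=1}^{n-2}\frac{j+t+l\epsilon}{j-1+t+l\epsilon}.$$

Multiplying over $j$, the gamma functions contribute $(-1)^{n-1}\sin\pi t/\sin\pi(\epsilon-t)$ to $\prod_l v(t+l\epsilon)$, and (3.6) follows.

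We turn to supersymmetry. Let $\psi_l^+$ change the $l$-th letter from $d$ to $u$, with the phase $e^{-i\pi(F_1+\dots+F_{l-1})}$. Let $\psi_l^-$ be its adjoint. These operators obey canonical anticommutation relations. Define

$$Q^\pm=\sqrt m\sum_l e^{\theta_l/2}Z_l^{\pm1}\psi_l^\pm,\qquad \bar Q^\pm=\sqrt m\sum_l e^{-\theta_l/2}\psi_l^\pm .\tag{3.7}$$

The only non-zero anticommutators are

$$\{Q^+,Q^-\}=m\sum_l e^{\theta_l},\qquad \{\bar Q^+,\bar Q^-\}=m\sum_l e^{-\theta_l},\qquad \{Q^\pm,\bar Q^\mp\}=m\sum_lZ_l^{\pm1}.\tag{3.8}$$

This is the $\mathcal N=2$ algebra with central charge proportional to $\Delta W$. Its coproduct is the ordinary one, $Q^\pm\otimes1+e^{\mp i\pi F}\otimes Q^\pm$, and likewise for $\bar Q^\pm$.

Conjugation by $G$ turns $\bar Q^+$ and $Q^-$ into multiples of $\mathcal Q=\sum\psi_l^+$ and $\mathcal Q'=\sum Z_l^{-1}\psi_l^-$. On two kinks,

$$\begin{aligned}
\mathcal Q\,dd&=ud-q^{-M}du, & \mathcal Q\,du&=uu, & \mathcal Q\,ud&=q^{-M}uu,\\
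\mathcal Q'uu&=Z_1^{-1}du+q^MZ_2^{-1}ud,\quad & \mathcal Q'ud&=Z_1^{-1}dd,\quad & \mathcal Q'du&=-q^MZ_2^{-1}dd .
\end{aligned}$$

Both commute with (3.1). For $\mathcal Q$ this uses only $\sigma-\sigma^{-1}=\delta$. For $\mathcal Q'$ one also needs $\sigma Z_2^{-1}\sigma=Z_1^{-1}$, which is (2.6). Hence $S_{11}$ intertwines $\bar Q^+$ and $Q^-$. By unitarity it intertwines their adjoints for real rapidities, and so for all rapidities by analyticity.

Supersymmetry also determines (3.4), given its RSOS structure. Suppose $S'$ conserves $F$ and intertwines (3.7). Suppose also that each of its six entries is a combination of $1$ and $\sigma$, with coefficients depending only on $\theta$. Then $R^{-1}S'$ has the same form and commutes with the supercharges. On a path $|j,j\pm1\rangle$, where $\sigma=\pm q^{\pm1}$, the four states form an irreducible long multiplet, so $R^{-1}S'$ is a scalar there. A combination of $1$ and $\sigma$ is fixed by its values at these two eigenvalues. Hence $R^{-1}S'=\alpha+\beta\sigma$, acting trivially on the letters. Since $\sigma$ does not commute with $Z_1$, commutation with $Q^-$ forces $\beta=0$.

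We can now make the comparison with [7]. There a vacuum carries an $SU(M)_N$ weight, an $SU(N)_M$ weight and a $U(1)$ charge. The $d$ kinks change the first weight and the $u$ kinks change the second. Like kinks scatter with the RSOS weights of their own group. Unlike kinks scatter as in (3.4), with $\tau$ replaced by $1$. In our language, the Toda kinks form the Hecke module induced from the product of an $SU(M)_N$ path space and an $SU(N)_M$ path space.

Our module is induced from

$$P_L(\lambda,\mu)=\bigoplus_\nu P_{n_d}(\lambda,\nu)\otimes P_{n_u}(\nu,\mu),$$

with $\tilde\sigma=q-([2]-U)$ acting on the second factor. Exchanging particles with holes and reflecting the circle turns $[2]-U$ into the $SU(N)_M$ operator (2.5), with the off-diagonal sign reversed. This sign is removed by multiplying each path by the sign of the permutation that relates it to a reference path. Write $\nu^T$ for the $SU(N)_M$ weight defined by the holes of $\nu$. At fixed $n_d,n_u$ we obtain

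$$\mathcal K_L(\lambda,\mu)\ \cong\ \bigoplus_\nu\ \mathcal K_L^{\rm Toda}\big((\lambda,\nu^T)\to(\nu,\mu^T)\big).\tag{3.9}$$

By (3.2), the isomorphism acts on each word as the product $(\tau^{-1})_w$. It is unitary, independent of the rapidities, and intertwines every $R_l(t)$.

Thus a Landau-Ginzburg sector is a *sum* of Toda sectors, and the map between them braids the $u$ kinks past the $d$ kinks. This explains why no identification of individual kinks was found in [7].

## 4. Bound states and crossing

The pole of $X$ at $t=\epsilon$ produces bound states, and there $\hat R\propto q-T$. Introduce the antisymmetrizer

$$A_a=\sum_{w\in S_a}(-1)^{\ell(w)}q^{\frac{a(a-1)}2-\ell(w)}\,T_w ,$$

where $\ell(w)$ is the length of $w$. Up to a factor, it is the only element of $H_a$ with $T_lA_a=-q^{-1}A_a$ for all $l$. It acts as $[a]!$ on antisymmetric vectors.

For $a\le n$ consider the *rising string* of rapidities $\theta_l=\theta+i\pi\epsilon(2l-a-1)$, and its reverse, the *falling string*. Take the product of the $\hat R$'s that carries the falling string to the rising one. By the Yang-Baxter equation, any one of the factors $\hat R_l(\epsilon)$ can be placed at its left end. The product is therefore a multiple of $A_a$. The coefficient of the longest word shows that the multiple is $\prod_{l<l'}\sin\pi(l'-l)\epsilon>0$. In particular, for $a<n$,

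$$A_{a+1}=\frac{\hat R_1(\epsilon)\cdots\hat R_a(a\epsilon)\,A_a}{\prod_{l=1}^a\sin\pi l\epsilon}=\frac{A_a}{[a]!}\Big([a](q-T_a)-[a-1]\Big)A_a .\tag{4.1}$$

The second form follows from the first on multiplying from the left by the projector $A_a/[a]!$.

The same product of $R$'s is a positive multiple of

$$\Phi_a=D_aA_aD_a ,$$

where $D_a$ is $G$ evaluated on the falling string with $\theta=0$. The operator $\Phi_a$ is hermitian, since each factor is hermitian and reversing their order gives another reduced expression for the longest word. We define the kinks of species $a$, and their inner product, by

$$K_a=\mathrm{Im}\,\Phi_a,\qquad \langle\Phi_af,\Phi_af'\rangle=(f,\Phi_af').\tag{4.2}$$

We first show that (4.2) is positive. By (3.1), an antisymmetric vector has $ud$ component equal to $q^{-1}\tau^{-1}$ times its $du$ component. It is therefore determined by its components on sorted words. Those components are $\sigma$-antisymmetric in the first $n_d$ moves and $\tilde\sigma$-antisymmetric in the rest.

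Between sorted words only the parabolic subgroup contributes to $A_a$, which gives $q^{n_dn_u}A_{n_d}(\sigma)\otimes A_{n_u}(\tilde\sigma)$. The phase is cancelled by $D_a^2=q^{-n_dn_u}$. So the sorted block of $\Phi_a$ is $[n_d]!\,[n_u]!$ times the orthogonal projector onto the vectors just described.

Since $\Phi_a$ is hermitian and its image is determined by sorted components, it is positive semi-definite and has the same rank as this block. Moreover, $D_a^{-1}K_a$ is the whole antisymmetric subspace of $\mathcal K_a$.

By section 2, $K_a(\lambda,\mu)$ then has one state for each way of going from $\lambda$ to $\mu$ in two stages, through a vacuum $\nu$. In the first stage a set $J_d$ of bonds is used, and no particle moves twice. In the second a set $J_u$ is used, and no hole moves twice. A bond $j\in J_d$ has $j\in\lambda$ and $j+1\in\nu$. A bond $j\in J_u$ has $j\notin\mu$ and $j+1\notin\nu$. The two sets are therefore disjoint, and for $a<n$ the vacua interlace, with $J=J_d\cup J_u$.

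At an interior site $j$ of an arc, $\lambda$ and $\mu$ agree. Bond $j$ must lie in $J_d$ if the site is occupied, and in $J_u$ if it is empty. The first bond of each arc may lie in either set. Every such choice is allowed, because a particle moved in the first stage lands on a site that is either empty or vacated in that stage. With $p$ the number of occupied interior sites, we find

$$\mathrm{Tr}_{K_a(\lambda,\mu)}\,y^{F}=y^{\frac{aM}n-p}\,(1+y^{-1})^{r},\qquad a=|J|<n.\tag{4.3}$$

This agrees with (2.4). The counting is a cyclic form of the broken border strip rule for Hecke characters [13]. For $a=n$ every site is interior, so there is exactly one state $\Omega_\lambda\in K_n(\lambda,\lambda)$, and it has $F=0$.

The supercharges intertwine $\Phi_a$, so they act on $K_a$. Complex conjugation exchanges the two strings, so $Q^+$ and $Q^-$ remain adjoint in the inner product (4.2), as do $\bar Q^\pm$. From (3.8), the mass and central charge are

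$$M_a=m[a],\qquad \mathcal Z=m\sum_{j\in J}q^{2j}.\tag{4.4}$$

A sum of $a$ distinct $n$-th roots of unity has modulus at most $[a]$, with equality only when they are consecutive. Hence $r=1$ gives one BPS doublet for each oriented edge of the polytope. For $r\ge2$ we have $|\mathcal Z|<M_a$, and the $2^r$ states form $2^{r-2}$ long multiplets.

Define $S_{ab}(\theta)$ as the product of the $ab$ factors $S_{11}$ that carries one rising string through another. The Yang-Baxter equation gives

$$S^{\rm rising}\,(\Phi_a\otimes\Phi_b)=(\Phi_b\otimes\Phi_a)\,S^{\rm falling}.$$

So $S_{ab}$ maps $K_a\otimes K_b$ to $K_b\otimes K_a$. It inherits the Yang-Baxter equation and supersymmetry from $S_{11}$. The adjoint of $S^{\rm falling}_{ab}(\theta)$ is $S^{\rm rising}_{ba}(-\bar\theta)$, so in the inner product (4.2)

$$S_{ab}(\theta)^\dagger=S_{ba}(-\bar\theta),\qquad S_{ab}(\theta)\,S_{ba}(-\theta)=1 .\tag{4.5}$$

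In particular, $S_{ab}$ is unitary for real $\theta$. By construction, for $a+b<n$ the bootstrap equation

$$S_{a+b,c}(\theta)=\big(S_{ac}(\theta-i\pi b\epsilon)\otimes1\big)\big(1\otimes S_{bc}(\theta+i\pi a\epsilon)\big)\tag{4.6}$$

holds on $K_{a+b}\otimes K_c\subset K_a\otimes K_b\otimes K_c$.

Crossing will follow from two properties of $\Omega$. It scatters trivially, and it pairs $K_a$ with $K_{n-a}$ unitarily. For the first we need an identity valid in any Hecke representation. Put $B=T_1\cdots T_a$ and $B'=T_1^{-1}\cdots T_a^{-1}$. On vectors antisymmetric in the first $a\le n$ places,

$$\hat R_1(t)\hat R_2(t+\epsilon)\cdots\hat R_a(t+(a-1)\epsilon)=(-1)^{a-1}\,\frac{x^{-1}B-xB'}{2i}\prod_{l=1}^{a-1}\sin\pi(t+l\epsilon).\tag{4.7}$$

Indeed, at $t=-l\epsilon$ the factor $\hat R_{l+1}$ is a scalar. Then $\hat R_l(-\epsilon)\propto T_l+q^{-1}$ commutes to the right and kills the vector. The left side is $x^{-a}$ times a polynomial of degree $a$ in $x^2$, so these zeros and the limits $x\to0,\infty$ determine it. Setting $t=0$ and using (4.1), we obtain on the same vectors

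$$B-B'=\frac{(-1)^{a-1}\delta}{[a-1]!}\,(1\otimes A_a).\tag{4.8}$$

Up to a constant, the sorted component of $\Omega_\lambda$ is $e_\lambda\otimes h_\lambda$. Here $e_\lambda\in P_M(\lambda,\lambda+1)$ is the $\sigma$-antisymmetric unit vector with positive coefficients. The vector $h_\lambda\in P_N(\lambda+1,\lambda)$ is the $\tilde\sigma$-antisymmetric unit vector. We give each of its coefficients the sign of the permutation that orders the bonds as in $0,\dots,n-1$.

Let bond $j$ take $\lambda$ to $\lambda'$. The antisymmetric spaces are one-dimensional and $\sigma$ is unitary, so for some phases $\beta,\tilde\beta$

$$B_\sigma\,\big(e_\lambda\otimes|j+1\rangle\big)=\beta\,|j\rangle\otimes e_{\lambda'},\qquad B_{\tilde\sigma}\,\big(h_\lambda\otimes|j\rangle\big)=\tilde\beta\,|j+1\rangle\otimes h_{\lambda'} .$$

By (2.6), $Z_1B_\sigma=B'_\sigma Z_{a+1}$. In both equations, replacing $B$ by $B'$ therefore multiplies the result by $q^{-2}$. Equation (4.8) now shows that each phase is $(-1)^{a-1}q$ times the sign of the overlap between the initial and final vectors, with $a=M$ or $N$.

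For $e$ the overlap is positive. For $h$, every path common to the two vectors begins with $j+1$ and ends with $j$. It contributes the sign $(-1)^{N-1}\eta_j$, where $\eta_{n-1}=(-1)^{N-1}$ and $\eta_j=1$ otherwise. Hence

$$\beta=(-1)^{M-1}q,\qquad\tilde\beta=\eta_j\,q .$$

Now work in the gradation of $\hat R$. Under $T$, a letter $u$ moves to the left without reflection. Under $T^{-1}$, a letter $d$ does the same. Reading off sorted components gives $B(\Omega_\lambda\otimes u)=c\,u\otimes\Omega_{\lambda'}$ and $B'(\Omega_\lambda\otimes d)=c'\,d\otimes\Omega_{\lambda'}$, where

$$c=(-q^M)^M\,q^{-2}\beta\,\tilde\beta=-\eta_j\,q^{M^2},\qquad c'=q^{-MN}\,q^{-4}\beta\,\tilde\beta=q^{-2}c .$$

The operator $\mathcal Q$ commutes with $B$ and $B'$. It annihilates $\Omega$, since $K_n$ has no state with $F=1$. So both formulas hold for both letters.

Multiply $\Omega_\lambda$ by $z^{|\lambda|}$, where $|\lambda|$ is the sum of the occupied sites taken in $0,\dots,n-1$, and $z=(-1)^nq^{M^2-1}$. Since $z^n=(-1)^{N-1}$, this cancels $\eta_j$ and leaves $c=(-1)^{n-1}q$. For $a=n$ the right side of (4.7) becomes $\sin\pi(\epsilon-t)\prod_{l=1}^{n-1}\sin\pi(t+l\epsilon)$, which is cancelled exactly by (3.6).

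Thus $\Omega$ is transparent to the lightest kinks, and by fusion to every $f\in K_b$. Writing $\bar a=n-a$ and regarding $\Omega$ as a vector in $K_a\otimes K_{\bar a}$, we have

$$\big(S_{ab}(\theta)\otimes1\big)\big(1\otimes S_{\bar ab}(\theta+i\pi)\big)\,(\Omega\otimes f)=f\otimes\Omega .\tag{4.9}$$

For the second property, let $\mathrm{tr}$ denote the trace over the last kink, weighted by $e^{-i\pi F}g_{\rm right}/g_{\rm left}$. The two letters have weights $\pm q^{-M}$, so $\mathrm{tr}\,1=0$. By (2.7), the weighted path traces of $1$ and $\sigma^{\pm1}$ are $[M]$ and $q^{\pm M}$. Then (3.1) gives $\mathrm{tr}\,T=-1$ on both $d$ and $u$. It follows from (4.1) that $\mathrm{tr}\,A_{a+1}=[a]A_a$. Tracing out the last $\bar a$ kinks therefore takes $A_n$ to $[\bar a]!\,A_a$.

Normalize $\Omega$ by $\Phi_n=\sum_\lambda\Omega_\lambda\Omega_\lambda^\dagger$. Let $\Omega^{\alpha\gamma}$ be its components in orthonormal bases $v_\alpha$ of $K_a(\lambda,\mu)$ and $v'_\gamma$ of $K_{\bar a}(\mu,\lambda)$. We use three facts:

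- By (4.2), $\Phi_a=\sum v_\alpha v_\alpha^\dagger$.
- Since $A_{\bar a}^2=[\bar a]!A_{\bar a}$, we have $(v'_\gamma,D_{\bar a}^{-2}v'_{\gamma'})=[\bar a]!\,\delta_{\gamma\gamma'}$.
- On $F=0$ states $D_n=D_a\otimes D_{\bar a}e^{-i\pi F/2}$, and the two extra phases in $A_n=D_n^{-1}\Phi_nD_n^{-1}$ cancel the factor $e^{-i\pi F}$ in the trace.

The trace identity then reads

$$\frac{g_\lambda}{g_\mu}\sum_\gamma\Omega^{\alpha\gamma}\,\overline{\Omega^{\alpha'\gamma}}=\delta^{\alpha\alpha'} .$$

Both spaces have dimension $2^r$. So there is an orthonormal basis $\bar\alpha$ of $K_{\bar a}(\mu,\lambda)$ such that

$$\Omega_\lambda=\sum_{\mu,\alpha}\sqrt{g_\mu/g_\lambda}\ \,\alpha\otimes\bar\alpha .\tag{4.10}$$

Take $\alpha\in K_a(\lambda,\mu)$, $\alpha'\in K_a(\kappa,\nu)$, $f\in K_b(\lambda,\kappa)$ and $f'\in K_b(\mu,\nu)$. Multiply (4.9) by $S_{ba}(-\theta)\otimes 1$, reverse the sign of $\theta$, and insert (4.10). The result is the crossing relation

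$$\langle f'\bar\alpha'|S_{\bar ab}(i\pi-\theta)|\bar\alpha f\rangle=\sqrt{\frac{g_\lambda g_\nu}{g_\mu g_\kappa}}\ \langle\alpha f'|S_{ba}(\theta)|f\alpha'\rangle .\tag{4.11}$$

The square root is the factor familiar from RSOS models, whose meaning was explained in [14]. It disappears if each kink is rephased by $(g_{\rm right}/g_{\rm left})^{i\theta/2\pi}$, which preserves unitarity and supersymmetry.

It remains to locate the poles. Write $S_{ab}=X_{ab}\tilde S_{ab}$, where $X_{ab}$ is obtained by fusing $X$ and is the minimal $A_{n-1}$ amplitude. We claim that $\tilde S_{ab}$ is regular for $0\le\mathrm{Im}\,\theta\le\pi$.

By (3.6), the relations (4.5) and (4.11) hold for $\tilde S$ separately. We may therefore assume $b\le a\le n/2$. All the arguments of $v$ then lie in the strip where its only pole is at $-\epsilon$. Each of the $b$ chains (4.7) has zeros that cancel the poles of its first $a-1$ factors of $v$. The last factor is singular only for $\mathrm{Re}\,t\le-\epsilon-(a-b)\epsilon/2<0$. This proves the claim.

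For $a+b<n$, let $\iota_{ab}$ be the inclusion of $K_{a+b}$ in $K_a\otimes K_b$. At $\theta=i\pi(a+b)\epsilon$, the product of $R$'s applied to $\Phi_a\otimes\Phi_b$ is a positive multiple of $\Phi_{a+b}$. One scalar factor has a pole there, with residue a positive multiple of $i$. The other scalar factors are positive. By (4.2),

$$\mathop{\rm Res}_{\theta=i\pi(a+b)\epsilon}S_{ab}(\theta)=i\,C_{ab}\ \iota_{ba}\,\iota_{ab}^\dagger,\qquad C_{ab}>0 .\tag{4.12}$$

So the pole exchanges precisely the states of $K_{a+b}$, with the sign required by unitarity. Every other simple pole of $X_{ab}$ is an image of one of these under (4.5) and (4.11). The remaining poles of $X_{ab}$ are the double poles of the $A_{n-1}$ theory. Our masses and fusing angles are the same as in that theory, so these poles lie at its Coleman-Thun thresholds [15]. We have not computed their coefficients.

To summarize, the spectrum is given by (4.3) and (4.4), with $a=1,\dots,n-1$. The S-matrix is (3.4), (3.5) and their fusions. It is factorizable and supersymmetric, and it satisfies (4.5), (4.6), (4.11) and (4.12).

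Finally consider level $k>1$. The S-matrix of [7] is then the tensor product of the level one matrix with the $SU(n)_k$ RSOS factor of [16], on which the supercharges act trivially. We replace the level one factor by the $S_{ab}$ constructed here. A kink is now an $SU(n)_k$ kink of species $a$, tensored with a state of $K_a$. The multiplet structure and the equivalence (3.9) carry over unchanged. Factorization, unitarity and crossing follow from the same properties of the two factors. For the RSOS factor we rely on [7,16].

## 5. Examples

If we set $M=1$ in (3.4), then $U=0$ and $\tau=1$, and only $r=1$ can occur. The amplitudes reduce to those of the $\mathbb{CP}^N$ model [4,7].

The first new case is $M=N=2$. This is the model with superpotential $\frac15x^5+xy^2-x$ in which the difficulties of [6,7] arose. Four vacua lie at the corners of a square in the $W$-plane, and two lie at its centre:

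$$A=\{0,1\},\quad B=\{1,2\},\quad C=\{2,3\},\quad D=\{3,0\};\qquad T=\{0,2\},\quad P=\{1,3\}.$$

Equations (4.3) and (4.4) give the complete spectrum.

| Species | Kinks | Mass | Fermion numbers | Multiplet |
|---|---|---|---|---|
| 1 | $A,C\to T$; $\ T\to B,D$; $\ B,D\to P$; $\ P\to A,C$ | $m$ | $\frac12,-\frac12$ | BPS |
| 3 | the reverse of these | $m$ | $\frac12,-\frac12$ | BPS |
| 2 | $A\to B\to C\to D\to A$ | $\sqrt2\,m$ | $0,-1$ | BPS |
| 2 | the reverse of these | $\sqrt2\,m$ | $1,0$ | BPS |
| 2 | $T\to P$ and $P\to T$ | $\sqrt2\,m$ | $1,0,0,-1$ | long |

The first four rows are the edges of the octahedron. The last row can be checked directly. The two paths from $T$ to $P$ are $|0,2\rangle$ and $|2,0\rangle$, and on them $U=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&1\end{pmatrix}$. At $\theta=i\pi/2$, the matrix (3.4) has rank one on $uu$, rank two on the mixed words, and rank one on $dd$. This gives four bound states with $\Delta W=0$.

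The problem raised in [6] is that the kinks $T\to A$ and $A\to B$ must scatter into a state whose first particle has mass $\sqrt2\,m$ and starts at $T$. No BPS soliton does so. In [7] it was suggested that breathers localized at $T$ and $P$ might fill the gap. We find instead that the missing particle is the long kink $T\to P$. The eight incoming states $T\to A\to B$ and $T\to C\to B$ scatter unitarily into the eight states $T\to P\to B$.

The three-state multiplet of [7] is also explained. It consists of the components $n_d=0,1,2$ of the second species. Starting from $A$, the middle component gives *two* Landau-Ginzburg kinks, ending at $B$ and at $D$. One pairs with the $F=-1$ state and the other with the $F=1$ state. Starting from $T$, all four states end at $P$ and form the long multiplet.

For larger Grassmannians the long multiplets can carry a central charge. In $Gr(2,5)$, the kink $\{0,2\}\to\{1,3\}$ has mass $2m\cos(\pi/5)$ and $|\mathcal Z|=2m\cos(2\pi/5)$. In $Gr(3,6)$, the kink $\{0,2,4\}\to\{1,3,5\}$ has $r=3$ and consists of two long multiplets of mass $2m$.

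## 6. Conclusions

The Grassmannian models admit a closed scattering theory on their Landau-Ginzburg vacua, with ordinary $\mathcal N=2$ supersymmetry. The non-abelian braiding met in [7] belongs to the Toda basis of asymptotic states, and (3.9) removes it. The BPS spectrum alone fails to close because the bootstrap produces long multiplets at exactly the BPS masses. For the same reason, the S-matrix is not a tensor product of an $\mathcal N=0$ factor with the basic $\mathbb Z_n$ S-matrix of [4], since all kinks in such a product are BPS.

We have not carried out a thermodynamic Bethe ansatz analysis, and we have not treated the other hermitian symmetric spaces. By analogy with $\mathbb{CP}^N$ [4], we conjecture that the limit $k\to\infty$ describes the supersymmetric sigma model on the Grassmannian. That model would then contain non-BPS kinks in the antisymmetric representations of $SU(n)$, with the multiplicities (4.3).
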